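\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Complexity of Counting Groups of Given Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the number of groups of order $n$. We show that
computing $f(n)$ is \#P-hard, and that approximating it within any
fixed power of $n$ is NP-hard, even when the prime factorisation of
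$n$ is supplied. For squarefree $n$ the results are sharp: $f$ is
\#P-complete, the threshold for polynomial-time approximation is
$n^{\Theta(1/\log\log n)}$, and, under the Exponential Time
Hypothesis, H\"older's formula is optimal up to a constant in the
exponent of its running time.
\end{abstract}

\maketitle

\section{Introduction}

The number $f(n)$ of isomorphism classes of groups of order $n$ was
determined for squarefree $n$ by H\"older \cite{holder} in 1895. (His
formula is stated in \S\ref{statement}.) It has been used to study the
size and distribution of $f(n)$, for instance in \cite{EMM}. Formulae
are also known when $n$ has at most four prime factors \cite{eick},
and Dietrich and Jefferies \cite{DJ} have recently found one for all
cubefree $n$. For arbitrary $n$ one has upper bounds, notably that of
Pyber \cite{pyber}. Surveys of the subject can be found in
\cite{BNV,CDO}.

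The formulae of H\"older and of Dietrich and Jefferies are sums whose
length is exponential in the number of primes dividing $n$. Wilf
\cite{wilf} proposed that a counting formula be judged by the time
needed to evaluate it, and one of the criteria in Pak's survey
\cite[\S1.2]{pak} is that this time be polynomial in $\log n$. Since
$f(n)$ depends on how $n$ factorises, the question of a good formula
for $f$ takes the following form: can $f(n)$ be computed, or at least
estimated, in polynomial time from the prime factorisation of $n$?
Other counting problems in group theory have been studied from this
point of view, including those for homomorphisms \cite{SW} and for
orbits, conjugacy classes and subgroups \cite{CCC}. We know of no
earlier NP-hardness or \#P-hardness result for $f$.

In this paper we show that the answer is negative unless
$\mathrm{P}=\mathrm{NP}$. Computing $f(n)$ is \#P-hard already for
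squarefree $n$ (Theorem \ref{thm-exact}). For such $n$ we also find
how closely $f(n)$ can be approximated in polynomial time (Theorem
\ref{thm-sf}). For general $n$, it is NP-hard even to estimate $f(n)$
within a fixed power of $n$ (Theorem \ref{thm-gen}).

In each case we count the groups one prime at a time, and choose the
primes so that the local factors describe the independent sets of a
given graph. The primes are constructed in \S\ref{primes}. The
squarefree case occupies \S\S\ref{exact}--\ref{sf}, and the general
case \S\S\ref{split}--\ref{gen}. We work through a small example in
\S\ref{example}. Finally, in \S\ref{HGS}, the same method is applied
to a formula of Alabdali and Byott \cite{AB}, showing that counting
Hopf-Galois structures is also \#P-hard.

\section{H\"older's formula and main results} \label{statement}

Let $V(n)$ be the set of primes dividing $n$, let $\omega(n)=|V(n)|$,
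and let $\varphi$ be Euler's function. We make $V(n)$ into a directed
graph by writing $p \to q$ when $p \mid q-1$. For $D \subseteq V(n)$
and $p \in V(n)$, put
$$ c_D(p) = |\{ q \in V(n) \setminus D : p \to q \}|, \qquad
   h(D) = \prod_{p \in D} \frac{p^{c_D(p)}-1}{p-1}. $$
H\"older's result (see \cite[Prop.~21.5]{BNV}) then reads as follows.

\begin{lemma} \label{holder}
If $n$ is squarefree then $f(n) = \sum_{D \subseteq V(n)} h(D)$.
\end{lemma}

As $\omega(n)=O(\log n/\log\log n)$, this sum can be evaluated from
the factorisation of $n$ in time $2^{\omega(n)}(\log n)^{O(1)} \leq
n^{O(1/\log\log n)}$.

Throughout, the input to an algorithm for $f$ is the binary expansion
of $n$ \emph{together with its prime factorisation}. Hardness refers
to deterministic polynomial-time Turing reductions. To approximate
$f(n)$ within a factor $R$ is to output a rational number between
$f(n)/R$ and $Rf(n)$.

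Our main results are the following.

\begin{theorem} \label{thm-exact} \
\begin{itemize}
\item[(i)] The restriction of $f$ to squarefree integers is
  \#P-complete.
\item[(ii)] If the Exponential Time Hypothesis holds, then no
  algorithm computes $f(n)$ for all squarefree $n$ in time
  $2^{o(\omega(n))} (\log n)^{O(1)}$, or in time $n^{o(1/\log\log n)}$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm-sf}
There are absolute constants $C>c>0$ such that, for squarefree
$n \geq 3$,
\begin{itemize}
\item[(i)] $f(n)$ can be approximated within a factor
  $n^{C/\log\log n}$ in polynomial time;
\item[(ii)] it is NP-hard to approximate $f(n)$ within a factor
  $n^{c/\log\log n}$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm-gen}
Let $\delta=1/2000$. For arbitrary $n$, it is NP-hard to approximate
$f(n)$ within a factor $\exp((\log n)^{1+\delta})$. In particular, for
each fixed $A>0$, it is NP-hard to approximate $f(n)$ within a factor
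$n^A$.
\end{theorem}

\begin{remark}
Every integer $n$ used in our reductions has all its prime factors
bounded by a fixed power of $\log n$, so it can be factorised by trial
division in polynomial time. We have not tried to optimise $\delta$.
We do not claim that the unrestricted function $f$ lies in \#P, and
our methods give no information when $n$ is a prime power.
\end{remark}

\section{Background on independent sets} \label{background}

A function is in \#P if it counts the witnesses of a relation which
can be checked in polynomial time, the witnesses having polynomial
length \cite{valiant}. The Exponential Time Hypothesis asserts that,
for some $s>0$, the satisfiability of $3$-CNF formulae in $N$
variables cannot be decided in time $O(2^{sN})$; see \cite{IPZ}.

From now on, $X$ denotes a simple graph with $N$ vertices and $M$
edges in which every vertex has degree $1$, $2$ or $3$. A proper
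colouring of $X$ with colours $1$, $2$, $3$, $4$ can be found
greedily. We write $i_s(X)$ for the number of independent sets of size
$s$ in $X$, $i(X)$ for the total number of independent sets, and
$\alpha(X)$ for their maximal size.

\begin{lemma} \label{hard}
For graphs $X$ as above, the following hold.
\begin{itemize}
\item[(i)] Computing $i(X)$ is \#P-hard.
\item[(ii)] There is a constant $\varepsilon>0$ such that it is
  NP-hard to estimate $\alpha(X)$ with additive error at most
  $\varepsilon N$.
\item[(iii)] If the Exponential Time Hypothesis holds, then
  $\alpha(X)$ cannot be computed in time $2^{o(N)}$.
\end{itemize}
\end{lemma}
\begin{proof}
For graphs of maximal degree $3$, see \cite{greenhill} for (i),
\cite{BK} for (ii), and \cite{IPZ,JS} for (iii). Isolated vertices can
be deleted, since their effect on $i(X)$ and $\alpha(X)$ is known.
\end{proof}

Small graphs can be treated directly, so we always assume that $N$ is
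sufficiently large.

\section{Primes with prescribed divisibility relations} \label{primes}

It is well known that, by Dirichlet's theorem, every finite acyclic
directed graph occurs as $V(n)$ for some $n$ (see
e.g.~\cite[\S2]{mahmoud}). We need a version of this in which the
primes have polynomial size. Let $\pi(x;m,a)$ be the number of primes
$r \leq x$ with $r \equiv a \pmod{m}$. The following result of Alford,
Granville and Pomerance is \cite[(0.3) and Theorem 2.1]{AGP}, taken
with $B=1/3$ and $y=x$.

\begin{lemma} \label{AGP}
There is an absolute constant $\nu \in \Z$ with the following
property. For each sufficiently large $x$, there is a set $\cE(x)$ of
at most $\nu$ integers, all exceeding $\log x$, such that
$$ \pi(x;m,a) \geq \frac{x}{2 \varphi(m) \log x} $$
whenever $\gcd(a,m)=1$, $m \leq x^{1/3}$, and no member of $\cE(x)$
divides $m$.
\end{lemma}

Fix an integer $\Delta \geq 1$. Implied constants in this section may
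depend on $\Delta$. Let
$$ z = 100(6\nu+\Delta+2), \qquad Q = 2 \prod_{p \leq z} p, \qquad
   \gamma = 10(\Delta+1). $$
Let $T$ be an integer which is sufficiently large in terms of
$\Delta$, and set
$$ x_i = T^{4 \gamma^i} \qquad (0 \leq i \leq 6). $$
Let $F$ consist of those primes in $(z,x_6]$ which occur as the
largest prime factor of a member of $\cE(x_1) \cup \cdots \cup
\cE(x_6)$. Thus $|F| \leq 6\nu$. We call a prime \emph{good} if it
exceeds $z$ and is not in $F$.

\begin{lemma} \label{one-prime}
Let $1 \leq i \leq 6$. Let $m$ be a product of at most $\Delta+1$
distinct good primes, each at most $x_{i-1}$, and let $\gcd(a,m)=1$.
Let $S$ be a set of at most $T$ primes in $(x_0,x_6]$. Then there is a
good prime $r \in (x_{i-1},x_i]$, not in $S$, such that
\begin{itemize}
\item[(i)] $r \equiv a \pmod{m}$;
\item[(ii)] $r-1$ is squarefree, and its odd prime factors are good;
\item[(iii)] for $p \in S$ and $1 \leq j \leq T$, we have $r \nmid
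  p^j-1$, and if $p \nmid m$ then also $p \nmid r^j-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $x=x_i$. Then $m \leq x^{1/10}$ and $T^4 \leq x_{i-1} \leq
x^{1/10}$. Let $R$ be the set of primes $r \leq x$ with $r \equiv a
\pmod{m}$ and $r \equiv -1 \pmod{Q}$, and put
$$ U = \frac{x}{\varphi(Qm) \log x} \geq \frac{x^{9/10}}{Q \log x}. $$
Suppose that some $d \in \cE(x)$ divides $Qm$. As $d>\log x>Q$, the
largest prime factor of $d$ divides $m$. This prime then lies in $F$,
contrary to the hypothesis on $m$. Hence $|R| \geq U/2$ by Lemma
\ref{AGP}.

For any $k \geq 1$, a reduced residue class mod $Qmk$ contains at most
\begin{equation} \label{BT}
   \frac{4U}{\varphi(k)} + 2x^{2/3}
\end{equation}
primes up to $x$. This is trivial if $k>x^{1/3}$. Otherwise $Qmk \leq
x^{1/2}$, and it follows from the Brun--Titchmarsh inequality
$\pi(x;d,b) \leq 2x/(\varphi(d)\log(x/d))$ of \cite{MV}, since
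$\varphi(Qmk) \geq \varphi(Qm)\varphi(k)$.

We first count the $r \in R$ for which (ii) fails. Since $r-1 \equiv
-2 \pmod{Q}$, neither $4$ nor an odd prime up to $z$ divides $r-1$.
There remain three possibilities, each involving a prime $\ell>z$. The
first is that $\ell \in F$ and $\ell \mid r-1$, and the second is that
$\ell \mid m$ and $\ell^2 \mid r-1$. These concern at most
$6\nu+\Delta+1$ primes $\ell$, and for each we apply (\ref{BT}) with
$k=\ell$. The third is that $\ell \nmid m$ and $\ell^2 \mid r-1$. Here
we apply (\ref{BT}) with $k=\ell^2$ if $\ell \leq x^{1/6}$, and the
trivial bound $x/\ell^2$ otherwise. As $\sum_{\ell>z}
1/\varphi(\ell^2) \leq 1/z$, the total is at most
$$ \frac{4(6\nu+\Delta+2)U}{z} + O(x^{5/6}) = \frac{U}{25} +
   O(x^{5/6}). $$

Next let $p \in S$ with $p \nmid m$. At most $T^2$ residue classes mod
$p$ have multiplicative order at most $T$, and $\varphi(p) \geq T^4$.
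By (\ref{BT}), the number of $r \in R$ with $p \mid r^j-1$ for some
such $p$ and some $1 \leq j \leq T$ is therefore at most
$$ T^3 \left( \frac{4U}{T^4} + 2x^{2/3} \right) = \frac{4U}{T} +
   O(x^{5/6}). $$

Finally, there are only $O(x^{1/10}+T^3 \log T)$ primes which are at
most $x_{i-1}$, or lie in $F \cup S$, or divide one of the numbers
$p^j-1$ in (iii). As $x^{5/6}=o(U)$, fewer than $U/2$ elements of $R$
have been excluded.
\end{proof}

\begin{remark} \label{search}
Given $F$, the prime $r$ can be found by exhaustive search in time
$T^{O(1)}$. Our algorithms do not need to know $F$. Each construction
below consists of $T^{O(1)}$ such searches. We run the whole
construction with each set of at most $6\nu$ primes up to $x_6$ in
place of $F$, and keep the first run in which every search succeeds.
There are $T^{O(1)}$ runs, and at least one is successful. Goodness is
used only to guarantee that the searches succeed, so the output of any
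successful run will serve. We may therefore treat $F$ as known.
\end{remark}

\begin{definition}
A \emph{pattern} is a finite directed graph with all in-degrees at
most $\Delta$, in which each vertex has a \emph{level} in $\{1,
\ldots, 6\}$ and each arc goes to a vertex of strictly higher level. A
family of distinct primes $p_v$, indexed by the vertices,
\emph{realises} the pattern if $p_u \mid p_v-1$ precisely when there
is an arc $u \to v$.
\end{definition}

\begin{proposition} \label{realise}
Given a pattern with at most $T$ vertices, we can find in time
$T^{O(1)}$ good primes $p_v$ which realise it and satisfy the
following conditions:
\begin{itemize}
\item[(i)] if $v$ has level $i$ then $x_{i-1}<p_v \leq x_i$;
\item[(ii)] $p_v-1$ is squarefree, and its odd prime factors are good;
\item[(iii)] if there is no arc $u \to v$ then $p_u \nmid p_v^j-1$ for
  $1 \leq j \leq T$.
\end{itemize}
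Given also a good prime $\ell \leq x_0$, we can prescribe for each
$p_v$ any nonzero residue class mod $\ell$.
\end{proposition}
\begin{proof}
Take the vertices in order of increasing level. To choose $p_v$, apply
Lemma \ref{one-prime} with $S$ the set of primes already chosen,
$m=\prod_{u \to v} p_u$ and $a=1$. If a residue class mod $\ell$ is
prescribed, replace $m$ by $m\ell$ and choose $a$ by the Chinese
Remainder Theorem.
\end{proof}

\section{Exact counting} \label{exact}

In this section we prove Theorem \ref{thm-exact}. Recovering a count
from its residues at small primes, and recovering it by interpolation,
are standard devices; see \cite{valiant,vadhan}.

We attach to $X$ a pattern with $\Delta=3$. Level $1$ consists of the
edges $e$ of $X$, and level $2$ of the vertices $v$ of $X$. Level $3$
contains two new vertices $v'$, $v''$ for each $v$. The arcs are $e
\to v$ for $v \in e$, together with $v \to v'$ and $v \to v''$. There
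are $M+3N \leq 5N$ vertices in all.

\begin{lemma} \label{congruence}
Let $n$ be the product of a family of primes realising this pattern.
Suppose that, for some prime $\ell$ and some integer $t$, we have
\begin{equation} \label{residues}
  p_e \equiv -2, \qquad p_v \equiv 2^{\deg v}\, t-1 \pmod{\ell}
\end{equation}
for all edges $e$ and vertices $v$ of $X$. Then
$$ f(n) \equiv 4^M \sum_{s=0}^N i_s(X)\, t^{N-s} \pmod{\ell}. $$
\end{lemma}
\begin{proof}
We use Lemma \ref{holder}. If $D$ contains a prime of level $3$ then
$h(D)=0$. We sort the other subsets $D$ according to the set $I$ of
vertices $v$ of $X$ with $p_v \notin D$. Each $v \notin I$ contributes
the factor $p_v+1$ to $h(D)$. No arc ends at $p_e$, so we may sum over
the two possibilities $p_e \notin D$ and $p_e \in D$ for each $e$
separately. This gives the factor
$$ 1 + \frac{p_e^{|e \cap I|}-1}{p_e-1} = \begin{cases}
    1 & \mbox{if } |e \cap I|=0, \\
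    2 & \mbox{if } |e \cap I|=1, \\
    p_e+2 & \mbox{if } |e \cap I|=2. \end{cases} $$
Hence $I$ contributes $0$ mod $\ell$ unless it is independent. If it
is independent, its contribution is
$$ \prod_{v \in I} 2^{\deg v} \prod_{v \notin I} (p_v+1) \equiv
    4^M t^{N-|I|} \pmod{\ell}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
By Lemma \ref{holder}, $f(n)$ is the number of pairs $(D,j)$ with $D
\subseteq V(n)$ and $1 \leq j \leq h(D)$. So the restriction of $f$ to
squarefree integers is in \#P. (If the factorisation of $n$ is not
supplied, it can be included in the witness, since it is unique and
can be checked in polynomial time \cite{AKS}.)

Given $X$, take $T=5N$ and choose $N+1$ good primes $\ell$ in
$(N+3,T^4]$. For each $\ell$, there are at least $\ell-3 \geq N+1$
residue classes $t$ such that none of $2t$, $4t$, $8t$ is congruent to
$1$. For $N+1$ of these, we use Proposition \ref{realise} to construct
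an integer $n$ satisfying (\ref{residues}). By Lemma \ref{congruence}
and interpolation, the values $f(n)$ determine every $i_s(X)$ mod
$\ell$. As $0 \leq i_s(X) \leq 2^N$, the Chinese Remainder Theorem
then yields $i_s(X)$ itself.

We have therefore computed $i(X)$ and $\alpha(X)$ in polynomial time
from $(N+1)^2$ values of $f$ at squarefree integers. Thus (i) follows
from Lemma \ref{hard}(i). Each of these integers satisfies $\omega(n)
\leq 5N$ and $\log n=O(N \log N)$. An algorithm with either running
time in (ii) would therefore compute $\alpha(X)$ in time $2^{o(N)}$,
and (ii) follows from Lemma \ref{hard}(iii).
\end{proof}

\section{Approximate counting for squarefree orders} \label{sf}

In this section $n$ is squarefree. We set
$$ w(D) = \prod_{p \in D} p^{\max(c_D(p)-1,\,0)}, \qquad
   \rho = \prod_{p \mid n} \frac{p}{p-1} \leq \omega(n)+1. $$
Then
\begin{equation} \label{h-w}
   w(D) \leq h(D) \leq \rho\, w(D) \quad \mbox{ whenever } h(D) \neq 0.
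\end{equation}

\begin{lemma} \label{flip}
Let $q \in V(n) \setminus D$ and let $j=\max(c_D(q)-1,0)$. Then
$$ q^{j-1} w(D) \leq w(D \cup \{q\}) \leq q^j w(D). $$
\end{lemma}
\begin{proof}
Adjoining $q$ introduces the factor $q^j$. The only other exponents
which can change are those of the primes $p \in D$ dividing $q-1$.
Each of these drops by $0$ or $1$, and the product of these primes is
less than $q$.
\end{proof}

Since $c_D(q)$ depends only on the elements of $D$ exceeding $q$,
there is a unique set $D^* \subseteq V(n)$ such that
$$ q \in D^* \Leftrightarrow c_{D^*}(q) \geq 2. $$
It is found in polynomial time by taking the primes in decreasing
order.

\begin{proposition} \label{greedy}
We have $w(D^*) \leq f(n) \leq 2^{\omega(n)} (\omega(n)+1)\, w(D^*)$.
\end{proposition}
\begin{proof}
The first inequality follows from (\ref{h-w}). For the second, it is
enough to show that $w(D) \leq w(D^*)$ for all $D$. If $D \neq D^*$,
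let $q$ be the largest prime lying in just one of the two sets. Then
$c_D(q)=c_{D^*}(q)$. If $q \in D^*$, this number is at least $2$, and
by Lemma \ref{flip} adjoining $q$ to $D$ does not decrease $w$. If $q
\notin D^*$, it is at most $1$, and removing $q$ from $D$ does not
decrease $w$. After finitely many such steps we reach $D^*$.
\end{proof}

To obtain a hardness result, we arrange that many subsets $D$ almost
attain the maximum of $w$. Let $Y$ be a properly $4$-coloured graph of
maximal degree at most $\Delta$ on $N'$ vertices, where $\Delta$ is
fixed and $N'$ is large. We regard $Y$ as a pattern, taking the
colours as levels. Let $\cC=\{p_v\}$ be the set of primes given by
Proposition \ref{realise} with $T=(N')^2$. Let $\cA$ be the set of
primes outside $\cC$ which divide some $p_v-1$. The product of the
primes in $\cA$ is at most $x_4^{N'}$, so $|\cA|! \leq (N')^{O(N')}$
and hence $|\cA|=O(N')$.

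We now apply Lemma \ref{one-prime} with $i=5$, $m=p$ and $a=1$, twice
for each $p \in \cC$ and three times for each odd $p \in \cA$. On each
occasion, $S$ consists of $\cC$ and the primes obtained from the
previous applications. Let $\cB$ be the resulting set of new primes,
and let $n$ be the product of the primes in $\cA \cup \cB \cup \cC$.
Then $n$ is found in polynomial time, and
\begin{equation} \label{size}
   \omega(n)=O(N'), \qquad \log n = O(N' \log N').
\end{equation}
The primes in $\cB$ exceed those in $\cA \cup \cC$. Together with
Lemma \ref{one-prime}(iii), this shows that no arc of $V(n)$ starts in
$\cB$, and that each prime in $\cC$ has exactly two arcs into $\cB$.
Each prime in $\cA$, including $2$, has at least three arcs into
$\cB$.

\begin{lemma} \label{hard-core}
With $D_0=\cA \cup \cC$, we have
$$ \frac{1}{2}\, i(Y) \leq \frac{f(n)}{w(D_0)} \leq 3 \rho^2\, i(Y). $$
\end{lemma}
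\begin{proof}
We have $h(D) \neq 0$ if and only if $D \subseteq D_0$. For a set $I$
of vertices of $Y$, let $D_I=D_0 \setminus \{p_v : v \in I\}$, and put
$Z=\sum_I w(D_I)$. If $D \subseteq D_0$ and $q \in \cA \setminus D$,
then $c_D(q) \geq 3$, so $w(D \cup \{q\}) \geq q\, w(D)$ by Lemma
\ref{flip}. Using (\ref{h-w}), we deduce that
\begin{equation} \label{f-Z}
  Z \leq f(n) \leq \rho Z \prod_{q \in \cA} \left(1+\frac{1}{q}\right)
    \leq \rho^2 Z.
\end{equation}

In passing from $D_0$ to $D_I$, each $v \in I$ has two effects on $w$.
The factor $p_v$ is lost, and the exponent of every $p \in D_I$
dividing $p_v-1$ rises by $1$. Now $p_v-1$ is squarefree and all its
prime factors lie in $D_0$. Those outside $D_I$ are the $p_u$ with $u
\in I$ and $u \to v$. Hence
\begin{equation} \label{ratio}
 \frac{w(D_I)}{w(D_0)} = \prod_{v \in I} \frac{p_v-1}{p_v}
     \prod_{\substack{u \to v \\ u,\, v \in I}} \frac{1}{p_u}.
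\end{equation}
All the $p_v$ exceed $T$. If $I$ is independent, (\ref{ratio}) is
therefore at least $1-N'/T \geq 1/2$. For arbitrary $I$, let $J$ be
the set of $v \in I$ with $u \to v$ for some $u \in I$. Then $I
\setminus J$ is independent, and (\ref{ratio}) is at most $T^{-|J|}$.
As $I$ is determined by the pair $(I \setminus J, J)$, we obtain
$$ \frac{1}{2}\, i(Y) \leq \frac{Z}{w(D_0)} \leq
    \left(1+\frac{1}{T}\right)^{N'} i(Y) \leq 3\, i(Y). $$
The result now follows from (\ref{f-Z}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sf}]
Part (i) follows from Proposition \ref{greedy}.

For (ii), we blow up the vertices of $X$, as in \cite{LV}. Let
$\varepsilon$ be as in Lemma \ref{hard}(ii) and let $b=\lceil
2/\varepsilon \rceil$. Form $Y$ by replacing each vertex of $X$ by $b$
copies, and joining two copies when the original vertices are
adjacent. Then $Y$ is properly $4$-coloured, and we may take $N'=bN$
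and $\Delta=3b$. Each independent set of $Y$ lies over an independent
set of $X$, so
$$ 2^{b \alpha(X)} \leq i(Y) \leq 2^{N+b\alpha(X)}. $$
Construct $n$ from $Y$ as above. By (\ref{size}), there is an absolute
constant $c>0$ such that $n^{c/\log\log n} \leq 2^{N/2}$. If $g$
approximates $f(n)$ within this factor, Lemma \ref{hard-core} gives
$$ \left| \log_2 \frac{g}{w(D_0)} - b\alpha(X) \right| \leq
    \frac{3N}{2} + O(\log N). $$
As $w(D_0)$ is computable in polynomial time, we obtain $\alpha(X)$
with error at most $2N/b \leq \varepsilon N$.
\end{proof}

\section{Groups of split order} \label{split}

We now allow repeated prime factors, and write $n=\prod_p p^{k_p}$ and
$\mu=\max_p k_p$. In this section and the next, $\lg$ denotes the
logarithm to base $2$. In place of H\"older's formula, we will use an
estimate for $f(n)$ on the following class of integers.

\begin{definition}
The integer $n$ is \emph{split} if all its prime factors exceed $\mu$,
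and $p \to q$ whenever $p$, $q \in V(n)$ satisfy $p \mid q^j-1$ for
some $1 \leq j \leq \mu$.
\end{definition}

The next lemma is a special case of a theorem of Pazderski
\cite{paz}, for which we include a short proof. For the standard facts
on supersoluble groups used below, see \cite[VI, \S9]{huppert}.

\begin{lemma} \label{supersoluble}
If $n$ is split, then every group of order dividing $n$ is
supersoluble.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample of least order. Its proper subgroups are
supersoluble, so $G$ is soluble by a theorem of Huppert. Let $P$ be a
minimal normal subgroup, of order $q^j$ say. As $G/P$ is supersoluble,
we have $1<j \leq \mu$. The supersoluble group $H=G/C_G(P)$ acts
faithfully and irreducibly on $P$, and has an abelian normal subgroup
$A$ with $C_H(A)=A$.

The only divisor of $|H|$ not exceeding $j$ is $1$. By Clifford's
theorem, $P$ is therefore a homogeneous $A$-module, so $A$ generates a
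field of endomorphisms of $P$, of degree at most $j$ over $\F_q$. Then
$H/A$ embeds in the Galois group of this field, whence $H=A$. Thus $A$
is cyclic and irreducible, and $j$ is the order of $q$ mod $|A|$. Each
prime factor of $|A|$ divides $q^j-1$, and hence divides $q-1$. It
follows that the order of $q$ mod $|A|$ divides $|A|$. This forces
$j=1$, a contradiction.
\end{proof}

For $D \subseteq V(n)$, define
$$ \lambda(D) = \sum_{\substack{p \to q \\ p \in D,\; q \notin D}}
     k_p k_q \lg p, $$
and let
$$ \Lambda(n) = \max_{D} \lambda(D), \qquad
    E(n) = \sum_{p \mid n} k_p^3 \lg p. $$

\begin{proposition} \label{cut}
If $n$ is split then $|\lg f(n) - \Lambda(n)| \leq 3E(n)$.
\end{proposition}
\begin{proof}
We first bound $f(n)$ from below. Choose $D$ with
$\lambda(D)=\Lambda(n)$, and let
$$ A=\prod_{p \in D} \F_p^{k_p}, \qquad
   B=\prod_{q \in V(n) \setminus D} \F_q^{k_q}. $$
There are $2^{\Lambda(n)}$ actions of $A$ on $B$ by diagonal matrices.
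An isomorphism between two of the resulting groups $B \rtimes A$
preserves $B$. By the Schur--Zassenhaus theorem, after composition
with an inner automorphism it also preserves $A$. The two actions then
lie in one orbit of $\Aut(A) \times \Aut(B)$. This group has order at
most $\prod_p p^{k_p^2}$, so $\lg f(n) \geq \Lambda(n)-E(n)$.

For the upper bound, fix integers $y_p$ with $0 \leq y_p \leq k_p$,
and consider the groups $G$ of order $n$ with $|G/G'|=\prod_p
p^{y_p}$. By Lemma \ref{supersoluble}, $G$ has a Sylow tower. Thus,
for each $q \in V(n)$, it has a quotient $G_q$ of order $\prod_{p \leq
q} p^{k_p}$. Moreover, $G_q=P \rtimes H$, where $|P|=q^{k_q}$ and $H$
is isomorphic to the preceding quotient (or is trivial). The kernel of
$G \to G_q$ has order coprime to $|G_q|$, so $|G_q/G_q'|=\prod_{p \leq
q} p^{y_p}$. We bound the number of possibilities for $G_q$, given
$H$. Write $k=k_q$, and let $\Theta$ be the image of $H$ in $\Aut(P)$.

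Since $G_q'$ is nilpotent, its Hall $q'$-subgroup is normal in $G_q$
and contains $H'$. Hence $H'$ centralises $P$, and $\Theta$ is
abelian. Being a $q'$-group, $\Theta$ acts faithfully and completely
reducibly on the Frattini quotient $P/\Phi(P)$. The irreducible
constituents have dimension $1$, as $G_q$ is supersoluble. If $r$ of
them are nontrivial, then $\Theta$ embeds in $(\F_q^\times)^r$, and
$$ q^r \leq |[P,H]| \leq |P \cap G_q'| = q^{k-y_q}. $$

Counting power-commutator presentations shows that there are at most
$q^{k^3}$ choices for $P$. As $|\Aut(P)| \leq q^{k^2}$ and $\Theta$
can be generated by $k$ elements, there are then at most $q^{k^3}$
choices for $\Theta$. Finally,
$$ |\Hom(H,\Theta)| \leq |\Hom(H/H',\F_q^\times)|^{k-y_q} \leq
    \prod_{p \,:\, p \to q} p^{y_p(k-y_q)}. $$

We multiply these bounds over all $q$. The number of families $(y_p)$
is at most $n \leq 2^{E(n)}$, so
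$$ \lg f(n) \leq 3E(n) + \max_{(y_p)} \sum_{p \to q}
     y_p (k_q-y_q) \lg p. $$
The sum is an affine function of each $y_p$ separately. Its maximum is
therefore attained with $y_p \in \{0,k_p\}$ for all $p$, and is equal
to $\Lambda(n)$.
\end{proof}

\section{Approximate counting for arbitrary orders} \label{gen}

In this section we prove Theorem \ref{thm-gen} by constructing a split
integer $n$ for which $\Lambda(n)$ encodes $\alpha(X)$ on a scale much
larger than $E(n)$.

Fix a proper $4$-colouring of $X$. Let $K=N^2$ and $W=K^{800}$, and
for $1 \leq i \leq 4$ put
$$ \kappa_i = K^{4^{4-i}}, \qquad m_i = \frac{W}{\kappa_i^4}, \qquad
    \eta_i = \frac{\kappa_i^4}{K}. $$
For $i<j$ we then have $\kappa_i \geq \kappa_j^4$ and $m_i \mid m_j$.
We define a pattern with $\Delta=4$, and give each of its vertices an
exponent. The vertices are of three kinds.
\begin{itemize}
\item[(a)] For each vertex $v$ of $X$, of colour $i$ say, there are
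  \emph{core} vertices $(v,t)$ with $t \in \Z/m_i\Z$. These have colour
  $i$, level $i+1$ and exponent $\kappa_i$. If $u$, $v$ are adjacent
  in $X$ and have colours $i<j$, there is an arc $(u,t) \to (v,t')$
  whenever $t' \equiv t \pmod{m_i}$.
\item[(b)] For each colour $i$ there is one \emph{source}, of level
  $1$ and exponent $\eta_i$, with an arc to every core vertex of
  colour $i$.
\item[(c)] Each core vertex of colour $i$ has arcs to $2\eta_i$
  \emph{sinks} of its own, each of level $6$ and exponent $1$.
\end{itemize}
There are at most $4+3NW/K \leq W$ vertices. We realise the pattern by
Proposition \ref{realise} with $T=W$. All the primes $p$ obtained
satisfy $\lg p=O(\log N)$. Let $r_i$ be the prime belonging to the
source of colour $i$.

Let $\xi$ be a core vertex of colour $i$. We write $p_\xi$ for its
prime, $k_\xi=\kappa_i$ for its exponent, and $\sigma_\xi$ for the sum
of $k_{\xi'}$ over the core vertices $\xi'$ with $\xi \to \xi'$. Then
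$\sigma_\xi$ is a sum of at most three terms of the form
$\kappa_j m_j/m_i = \kappa_i^4/\kappa_j^3$. Hence $\sigma_\xi \leq
3\eta_i/K^2$, and so $\sigma_\xi \lg p_\xi \leq \eta_i$. Let $s_\xi$
be the least integer such that
\begin{equation} \label{def-s}
   p_\xi^{\,s_\xi+\sigma_\xi} \geq 2^{\kappa_i^3}\, r_i^{\eta_i}.
\end{equation}
The bound on $\sigma_\xi$ shows that $s_\xi \geq 0$. Since
$p_\xi>r_i$, we also have $s_\xi \leq \kappa_i^3+\eta_i \leq 2\eta_i$.

For each $\xi$, we keep $s_\xi$ of its sinks and discard the rest. Let
$n$ be the product of the remaining primes, each raised to the
exponent of its vertex. Then $n$ is found in time polynomial in $N$.
The exponents are at most $T$ and the primes exceed $T^4$, so $n$ is
split by Proposition \ref{realise}(iii). We have $\eta_i^3 \leq
K^{765}$ and $m_i(\kappa_i^3+2\eta_i) \leq 3W/K$, and therefore
\begin{equation} \label{error}
   \lg n \leq E(n) = O\left( \frac{W \log N}{N} \right).
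\end{equation}

\begin{lemma} \label{value}
Let $\lambda_0=\lambda(\{r_1,r_2,r_3,r_4\})$. Then
$$ \Lambda(n) = \lambda_0 + W \alpha(X) + O(E(n)). $$
\end{lemma}
\begin{proof}
In maximising $\lambda(D)$, we may assume that $D$ contains all the
sources and none of the sinks. Let $J$ be the set of core vertices in
$D$. Then
$$ \lambda(D) = \lambda_0 + \sum_{\xi \in J} g_\xi -
   \sum_{\substack{\xi \to \xi' \\ \xi,\, \xi' \in J}}
      k_\xi k_{\xi'} \lg p_\xi, $$
where, for $\xi$ of colour $i$,
$$ g_\xi = k_\xi \big( (s_\xi+\sigma_\xi) \lg p_\xi - \eta_i \lg r_i
    \big). $$
By the minimality of $s_\xi$ in (\ref{def-s}), we have $0 \leq
g_\xi-k_\xi^4 < k_\xi \lg p_\xi$. Hence $\lambda(D)-\lambda_0$ differs
by at most $E(n)$ from
$$ \Psi(J) = \sum_{\xi \in J} k_\xi^4 -
   \sum_{\substack{\xi \to \xi' \\ \xi,\, \xi' \in J}}
      k_\xi k_{\xi'} \lg p_\xi. $$

It remains to show that the maximum of $\Psi$ is $W\alpha(X)$. If $J$
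contains both ends of an arc $\xi \to \xi'$, then deleting $\xi'$ does
not decrease $\Psi$, since $k_\xi \geq k_{\xi'}^4$. So we may suppose
that there is no such arc. For $t \in \Z/m_4\Z$, let $J_t$ be the set
of vertices $v$ of $X$ with $(v, t \bmod m_i) \in J$, where $i$ is the
colour of $v$. Each $J_t$ is independent in $X$. As
$\kappa_i^4=W/m_i$, we have
$$ \Psi(J) = \frac{W}{m_4} \sum_{t} |J_t| \leq W \alpha(X). $$
Equality holds when $J$ consists of all the $(v,t)$ with $v$ in a
fixed independent set of maximal size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
By Proposition \ref{cut}, Lemma \ref{value} and (\ref{error}),
$$ \lg f(n) = \lambda_0 + W\alpha(X) + o(W) $$
as $N \to \infty$. Now $W=N^{1600}$, while $\log n=O(N^{1599}\log N)$
by (\ref{error}). Since $1599(1+\delta)<1600$, we have $(\log
n)^{1+\delta}=o(W)$. Thus, if $g$ approximates $f(n)$ within a factor
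$\exp((\log n)^{1+\delta})$, then
$$ \frac{\lg g - \lambda_0}{W} = \alpha(X) + o(1). $$
The same holds for a factor $n^A$ with $A$ fixed. The numerator can be
computed with error at most $1$ in polynomial time, so rounding gives
$\alpha(X)$. The theorem now follows from Lemma \ref{hard}(ii).
\end{proof}

\section{An example where $X$ is a single edge} \label{example}

Let $X$ consist of one edge $e=\{u,v\}$, so that $i(X)=3$. With
$\ell=5$ and $t=1$, the congruences (\ref{residues}) are satisfied by
$p_e=3$, $p_u=31$ and $p_v=61$. To complete a realisation of the
pattern in \S\ref{exact}, we take the primes $311$ and $683$, which
are congruent to $1$ mod $31$, and the primes $977$ and $1709$, which
are congruent to $1$ mod $61$. Thus
$$ n = 3 \cdot 31 \cdot 61 \cdot 311 \cdot 683 \cdot 977 \cdot 1709. $$
The sets $I=\emptyset$, $\{u\}$, $\{v\}$, $\{u,v\}$ give the four
terms of the sum
$$ f(n) = 32 \cdot 62 + 2 \cdot 62 + 2 \cdot 32 + 5 = 2177. $$
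This is congruent to $4\,i(X)$ mod $5$, in agreement with Lemma
\ref{congruence}. In Proposition \ref{greedy}, we have $D^*=\{31,61\}$
and $w(D^*)=1891$.

\section{Hopf-Galois structures} \label{HGS}

Let $dm$ be squarefree, let $k$ have multiplicative order $d$ mod $m$,
and let
$$ G = \langle \sigma, \tau : \sigma^m=\tau^d=1, \;
     \tau\sigma\tau^{-1}=\sigma^k \rangle. $$
Write $\mathrm{hg}(G)$ for the number of Hopf-Galois structures of
type $G$ on a Galois field extension with group $G$. For each prime $q
\mid m$, let $r_q$ be the order of $k$ mod $q$, and suppose that
$r_q>2$ for all $q$. In this situation, the formula of Alabdali and
Byott \cite[Theorem 2.2]{AB} becomes
\begin{equation} \label{AB-formula}
  \mathrm{hg}(G) = \sum_{j \in (\Z/d\Z)^\times} \prod_{q \mid m} b_q(j),
  \quad b_q(j) = \begin{cases} q+1 & \mbox{if } j \equiv \pm 1
    \pmod{r_q}, \\ 2q & \mbox{otherwise.} \end{cases}
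\end{equation}

\begin{theorem}
Computing $\mathrm{hg}(G)$ from $d$, $m$, $k$ and the prime
factorisation of $dm$ is \#P-hard.
\end{theorem}
\begin{proof}
Given $X$, form a pattern whose first level consists of the vertices
of $X$ and one further vertex $o$, and whose second level consists of
the edges of $X$. Each edge $e=\{u,v\}$ receives arcs from $o$, $u$
and $v$. Take $\Delta=3$ and $T=5N$, and let $\ell \leq T^4$ be a good
prime. We realise the pattern with
$$ p_o \equiv p_v \equiv 3, \qquad p_e \equiv -1 \pmod{\ell}. $$
Let $d=p_o \prod_v p_v$ and $m=\prod_e p_e$. By exhaustive search mod
each $p_e$, we find $k$ having order $p_o p_u p_v$ mod $p_e$ for every
$e=\{u,v\}$. As $X$ has no isolated vertices, $k$ has order $d$ mod
$m$.

Modulo $\ell$, the term for $j$ in (\ref{AB-formula}) vanishes if $j
\equiv \pm 1 \pmod{p_o p_u p_v}$ for some edge $\{u,v\}$, and is
$(-2)^M$ otherwise. We count the $j$ of the second kind. All $j$ with
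$j \not\equiv \pm 1 \pmod{p_o}$ are of this kind, and their number
$(p_o-3)\prod_v (p_v-1)$ is divisible by $\ell$. If $j \equiv s
\pmod{p_o}$ with $s=\pm 1$, then $j$ is of the second kind precisely
when $I=\{v : j \equiv s \pmod{p_v}\}$ is independent. For given $s$
and $I$, the number of such $j$ is $\prod_{v \notin I}(p_v-2) \equiv 1
\pmod{\ell}$. Hence
$$ \mathrm{hg}(G) \equiv 2(-2)^M\, i(X) \pmod{\ell}. $$
Using $N+1$ primes $\ell$, we recover $i(X)$, and Lemma \ref{hard}(i)
completes the proof.
\end{proof}

\begin{thebibliography}{EMM87}

\bibitem[AB20]{AB}
A.~A. Alabdali and N.~P. Byott, \emph{Hopf-Galois structures of
squarefree degree}, J. Algebra \textbf{559} (2020), 58--86.

\bibitem[AGP94]{AGP}
W.~R. Alford, A.~Granville, and C.~Pomerance, \emph{There are
infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139}
(1994), 703--722.

\bibitem[AKS04]{AKS}
M.~Agrawal, N.~Kayal, and N.~Saxena, \emph{PRIMES is in P}, Ann. of
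Math. (2) \textbf{160} (2004), 781--793.

\bibitem[BK99]{BK}
P.~Berman and M.~Karpinski, \emph{On some tighter inapproximability
results}, ICALP 1999, Lecture Notes in Comput. Sci., vol. 1644,
Springer, 1999, pp.~200--209.

\bibitem[BNV07]{BNV}
S.~R. Blackburn, P.~M. Neumann, and G.~Venkataraman, \emph{Enumeration
of finite groups}, Cambridge Tracts in Mathematics, vol. 173,
Cambridge University Press, 2007.

\bibitem[CCC26]{CCC}
\emph{Computational complexity of counting I. Groups, graphs and
orbits}, Preprint, 2026, \texttt{arXiv:2612.26025}.

\bibitem[CDO08]{CDO}
J.~H. Conway, H.~Dietrich, and E.~A. O'Brien, \emph{Counting groups:
gnus, moas, and other exotica}, Math. Intelligencer \textbf{30}
(2008), no.~2, 6--15.

\bibitem[DJ26]{DJ}
H.~Dietrich and D.~Jefferies, \emph{The number of groups of cubefree
order}, Preprint, 2026, \texttt{arXiv:2608.18815}.

\bibitem[Eic17]{eick}
B.~Eick, \emph{Enumeration of groups whose order factorises in at most
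4 primes}, Preprint, 2017, \texttt{arXiv:1702.02616}.

\bibitem[EMM87]{EMM}
P.~Erd\H{o}s, M.~R. Murty, and V.~K. Murty, \emph{On the enumeration
of finite groups}, J. Number Theory \textbf{25} (1987), 360--378.

\bibitem[Gre00]{greenhill}
C.~Greenhill, \emph{The complexity of counting colourings and
independent sets in sparse graphs and hypergraphs}, Comput. Complexity
\textbf{9} (2000), 52--72.

\bibitem[H{\"o}l95]{holder}
O.~H{\"o}lder, \emph{Die Gruppen mit quadratfreier Ordnungszahl},
Nachr. Ges. Wiss. G{\"o}ttingen Math.-Phys. Kl. (1895), 211--229.

\bibitem[Hup67]{huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[IPZ01]{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have
strongly exponential complexity?}, J. Comput. System Sci. \textbf{63}
(2001), 512--530.

\bibitem[JS99]{JS}
D.~S. Johnson and M.~Szegedy, \emph{What are the least tractable
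instances of max independent set?}, Proc. 10th ACM-SIAM Symposium on
Discrete Algorithms, 1999, pp.~927--928.

\bibitem[LV99]{LV}
M.~Luby and E.~Vigoda, \emph{Fast convergence of the Glauber dynamics
for sampling independent sets}, Random Structures Algorithms
\textbf{15} (1999), 229--241.

\bibitem[Mah24]{mahmoud}
A.~S. Mahmoud, \emph{Orders for which there exist exactly six or seven
groups}, Preprint, 2024, \texttt{arXiv:2405.04794}.

\bibitem[MV73]{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve},
Mathematika \textbf{20} (1973), 119--134.

\bibitem[Pak18]{pak}
I.~Pak, \emph{Complexity problems in enumerative combinatorics},
Proc. International Congress of Mathematicians, 2018; expanded
version, \texttt{arXiv:1803.06636}.

\bibitem[Paz59]{paz}
G.~Pazderski, \emph{Die Ordnungen, zu denen nur Gruppen mit gegebener
Eigenschaft geh{\"o}ren}, Arch. Math. \textbf{10} (1959), 331--343.

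\bibitem[Pyb93]{pyber}
L.~Pyber, \emph{Enumerating finite groups of given order}, Ann. of
Math. (2) \textbf{137} (1993), 203--220.

\bibitem[SW26]{SW}
E.~Samperton and A.~Wei{\ss}, \emph{Obstruction theory and the
complexity of counting group homomorphisms}, Preprint, 2026,
\texttt{arXiv:2602.02885}.

\bibitem[Vad01]{vadhan}
S.~P. Vadhan, \emph{The complexity of counting in sparse, regular, and
planar graphs}, SIAM J. Comput. \textbf{31} (2001), 398--427.

\bibitem[Val79]{valiant}
L.~G. Valiant, \emph{The complexity of computing the permanent},
Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\bibitem[Wil82]{wilf}
H.~S. Wilf, \emph{What is an answer?}, Amer. Math. Monthly \textbf{89}
(1982), 289--292.

\end{thebibliography}

\end{document}
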